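# Sharp regularity of the free boundaries in the two-phase fractional obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Lindgren and Petrosyan proved that the two free boundaries of the two-phase fractional obstacle problem are disjoint for $s\le 1/2$ and can meet for $s>1/2$. For $s>1/2$ we prove that both are $C^{1,\alpha}$ graphs near every point where they meet, with uniform estimates. For $s>3/4$ we obtain the optimal class $C^{1/(2s-1)}$, including the endpoint. For all $s>1/2$ we find the optimal rate at which the phases separate.

## 1. Introduction

Write $X=(x,y)\in\mathbb R^d\times\mathbb R$, with $d\ge2$ and $x=(x_1,x')$. We identify $\mathbb R^d$ with the thin space $\{y=0\}$ and put $B_r'=B_r\cap\{y=0\}$. For $a=1-2s\in(-1,1)$ and $\lambda_\pm>0$, consider minimizers, extended evenly in $y$, of
$$\int_{B_1\cap\{y>0\}}|\nabla u|^2y^a+2\int_{B_1'}(\lambda_+u^++\lambda_-u^-).$$
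The phases are $\Omega^\pm=\{\pm u(\cdot,0)>0\}$, with boundaries $\Gamma^\pm$ in the thin space. A *branch point* is a point of $\Gamma^+\cap\Gamma^-$ where $\nabla u=0$.

### Previous results

Allen, Lindgren and Petrosyan [ALP] proved the optimal regularity of $u$. For $s\le1/2$ they showed that $\Gamma^+\cap\Gamma^-=\emptyset$, which reduces the problem to the one-phase theory [CSS, KRS]. For $s>1/2$ they constructed a branch point, but did not describe the free boundary near such points.

Later work treats parabolic [AS], unstable [ASV], penalized [DJ, DO] and dead-core [PTU] variants. To my knowledge, neither a classification of blow-ups nor any regularity of $\Gamma^\pm$ at branch points was known for $s>1/2$. For the local two-phase membrane problem ($s=1$), Shahgholian, Uraltseva and Weiss [SUW] proved that $\Gamma^\pm$ are $C^1$ near branch points, and in general not $C^{1,\mathrm{Dini}}$.

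### New results

From now on $1/2<s<1$ and $\beta=2s-1=-a$.

**Theorem 1.** Let $0<\alpha<1$ and $\alpha\le 1/\beta-1$. For every $M$ there are $r_0,C>0$, depending only on $M,d,s,\alpha,\lambda_\pm$, with the following property. Let $u$ be a minimizer with $|u|\le M$, and suppose that both phases meet $B'_{r_0}$. Then, after a rotation in $x$, there are functions $g^-\le g^+$ on $\{|x'|<2r_0\}$ such that
$$\Omega^+=\{x_1>g^+(x')\},\quad \Omega^-=\{x_1<g^-(x')\}\quad\text{in }B'_{2r_0},\qquad \|g^\pm\|_{C^{1,\alpha}}\le C.$$
If $g^+(z')=g^-(z')$, then $g^+(x')-g^-(x')\le C|x'-z'|^{1/\beta}$.

Define
$$U(x_1,y)=\int_0^{x_1}(\sigma^2+y^2)^{\beta/2}\,d\sigma,\qquad \Lambda=\beta\int_0^\infty(1+\sigma^2)^{\beta/2-1}\,d\sigma .$$
Replacing $u$ by $\frac{2\Lambda}{\lambda_++\lambda_-}\big(u-\frac{\lambda_+-\lambda_-}{2(1+\beta)}|y|^{1+\beta}\big)$ preserves the phases and gives $\lambda_\pm=\Lambda$. We use this normalization throughout.

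**Theorem 2.** There is $\gamma\in(2,3)$ such that, at every branch point $z$,
$$u(z+X)=U(e\cdot x,y)+(e\cdot x)(q\cdot x)-\frac{e\cdot q}{1+a}y^2+O(|X|^\gamma)$$
for some $e,q\in\mathbb R^d$ with $|e|=1$. If $q\notin\mathbb Re$, then the branch points near $z$ form a $C^{1,\gamma-2}$ hypersurface $\Sigma$ of $\Gamma^+$. On one side of $\Sigma$ we have $g^+=g^-$, and on the other $g^+-g^-\asymp\operatorname{dist}(\cdot,\Sigma)^{1/\beta}$.

**Theorem 3.** For every $d\ge2$ and $s\in(1/2,1)$ there is a minimizer with a branch point at which $q\notin\mathbb Re$, and near which neither $\Gamma^+$ nor $\Gamma^-$ is $C^{k,\sigma}$ for any $k+\sigma>1/\beta$.

Thus the separation rate in Theorem 1 is optimal for all $s>1/2$, and the exponent $\alpha=\frac{2-2s}{2s-1}$ is optimal for $s>3/4$. For $s\le3/4$ we obtain every $\alpha<1$. We do not decide whether $C^{1/\beta}$ regularity holds in that range.

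### Method

Near a free boundary point we approximate $u$ by $U+tx_1$ plus a quadratic polynomial. This controls $\Gamma^\pm$ at scales above $|t|$. The gap between the phases, however, has the much smaller size $|t|^{1/\beta}$. Between these two scales we expand the tangential derivatives of $u$ in terms of two solutions of the linearized problem, generated by a translation and by a dilation.

Directional monotonicity and the comparison of derivatives follow ideas of [ACS, CSS, SUW]. The improvement of flatness by compactness is in the spirit of [DS].

## 2. Tools

All functions are even in $y$. The words harmonic, subharmonic and superharmonic refer to $L=\operatorname{div}(|y|^a\nabla)$, and $L^2$, $H^1$ carry the weight $|y|^a$. We use the Caccioppoli, Harnack, Hölder and local maximum estimates for $L$ [FKS].

Increasing $\alpha$ if necessary, assume $\alpha>1-\beta$. Put $\gamma=1+\beta+\alpha$, so that
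$$2<\gamma<2+\beta,\qquad \gamma\le\beta+1/\beta<1+1/\beta.$$
Constants depend only on $d,s,\alpha$ unless stated otherwise. We write
$$\rho=(x_1^2+y^2)^{1/2},\qquad Z=\{y=0,\ u=0\},\qquad u_{z,r}(X)=r^{-1-\beta}u(z+rX).$$

By [ALP, Lemma 4.1] and convexity, minimizers are exactly the *solutions* of
$$Lu=2f\,\mathcal H^d|_{\{y=0\}},\qquad |f|\le\Lambda,\qquad f=\pm\Lambda\ \text{ on }\Omega^\pm .$$
This class is preserved by the above rescalings and by locally uniform limits. A direct computation shows that $U$ is a solution, with $\partial_1U=\rho^\beta$.

We use four known facts.

- **(F1)** Uniformly bounded solutions are uniformly bounded in $C^{1,\beta}_{\rm loc}$, and $u_y=0$ on the thin space [ALP, Theorem 1.2 and §6].
- **(F2)** If $z\in\overline{\Omega^\pm}$, then $\sup_{B_r(z)}(\pm u)\ge cr^{1+\beta}$ [ALP, Theorem 7.1].
- **(F3)** If $z\in Z$ and $\nabla u(z)=0$, every limit of $u_{z,r}$ as $r\to0$ is homogeneous of degree $1+\beta$. This is [ALP, Lemma 8.2], whose proof by the Weiss formula uses only these hypotheses.
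- **(F4)** An entire even harmonic function of polynomial growth is a polynomial [CSS, Lemma 2.7].

Call $w\in C\cap H^1_{\rm loc}$ *admissible* if it is harmonic in $\{y\ne0\}$ and superharmonic in $\{w<0\}$. The following is a variant of the approximation lemma of [ACS, CSS].

**Lemma 1.** There is $\delta_0>0$ with the following property. Let $w$ be admissible in $B_1$, and let $m>0$. If $w\ge-m$ in $B_1$ and $w\ge m$ in $B_{7/8}\cap\{|y|\ge\delta_0\}$, then $w\ge0$ in $B_{1/2}$.

*Proof.* Define $\delta_0$ by $\frac d{1+a}\delta_0^2=\frac1{32}$. Given $(x_0,y_0)\in B_{1/2}$ with $|y_0|<\delta_0$, put
$$W=w+32m\Big(|x-x_0|^2-\frac d{1+a}y^2\Big).$$
The added polynomial is harmonic, and $W\ge0$ on the boundary of the cylinder $\{|x-x_0|<1/4,\ |y|<\delta_0\}$. Wherever $W<0$, either $y\neq0$ or $w<0$, so $W$ is superharmonic there. Hence $W\ge0$ in the cylinder, and $w(x_0,y_0)\ge0$. ∎

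Let $D=X\cdot\nabla-(1+\beta)$ and
$$\mathcal V(u)=\operatorname{span}\{\partial_1u,\dots,\partial_du,Du\}.$$
This space is unchanged if the dilation is centered at another thin point.

**Lemma 2.** Let $u$ be a solution in $B_2$, let $v\in\mathcal V(u)$, and let $P$ be a harmonic polynomial with $|P|\le\kappa$ on $Z\cap B_1$.

(a) The functions $v^\pm$ are subharmonic. The function $v$ is harmonic off $Z$ and vanishes in the thin interior of $Z$. Moreover, $(|v-P|-\kappa)^+$ is subharmonic in $B_1$.

(b) Suppose that $\phi=\partial_1u\ge0$ and $m=\phi(0,1/2)>0$. Then $\phi\le Cm$ in $B_1$, and
$$|v-P|\le C\|v-P\|_{L^\infty(B_1)}\,\frac{\phi}{m}+\kappa\quad\text{in }B_{1/2}.$$

*Proof.* (a) If $u,\tilde u$ are solutions, then $f\ge\tilde f$ where $u>\tilde u$. Thus $(u-\tilde u)^\pm$ are subharmonic. By (F1), $v$ is a locally uniform limit of quotients $(u^\sigma-u)/\sigma$, where the solutions $u^\sigma$ are translates and rescalings of $u$. These quotients are bounded in $H^1_{\rm loc}$ by Caccioppoli's inequality. The assertions about $v$ follow.

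At a point of $Z$ where $\pm(v-P)>\kappa$, we have $\pm v>0$. So $\pm(v-P)$ is subharmonic wherever it exceeds $\kappa$, which gives the last assertion.

(b) Harnack chains give $\phi\le Cm|y|^{-C}$ in $B_{3/2}$. Hence $\phi/m$ is bounded in $L^p(B_{3/2})$ for some small $p>0$. The local maximum estimate gives $\phi\le Cm$ in $B_1$.

Put $E=\|v-P\|_{L^\infty(B_1)}$ and $w=C_1E\phi/m+\kappa\pm(v-P)$. At points of $Z$ where $w<0$, the function $C_1E\phi/m\pm v\in\mathcal V(u)$ is negative, hence superharmonic nearby. So $w$ is admissible. For large $C_1$, Harnack's inequality shows that Lemma 1 applies. ∎

**Lemma 3.** Every entire solution that is homogeneous of degree $1+\beta$ equals $c|y|^{1+\beta}$ for some $c\in\mathbb R$, or $U(e\cdot x,y)$ for some unit vector $e$.

*Proof.* Let $v=\partial_eu$ with $e\in\mathbb R^d$. Test the subharmonicity of $v^\pm$ with $v^\pm$ times a radial cutoff. By homogeneity,
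$$\int_{\partial B_1}|\nabla_{\rm sph}v^\pm|^2|y|^a\le\beta(d-1)\int_{\partial B_1}(v^\pm)^2|y|^a. \tag{1}$$
By (F4), the even eigenvalues of the weighted sphere are $k(k+d-1-\beta)$, $k\ge0$. The first nonzero one is $d-\beta>\beta(d-1)$. If $v^+$ and $v^-$ were both nonzero, a linear combination of them with mean zero would contradict (1).

So every $\partial_eu$ has a sign, and therefore the values of $\nabla_xu$ lie on one ray. After a rotation, $u=u(x_1,y)$ and $\partial_1u\ge0$. The same computation in the $(x_1,y)$-plane gives (1) with $d=1$, so $\partial_1u=c\rho^\beta$.

If $c=0$, then $u$ depends only on $y$. If $c>0$, then $u(x,0)$ has the sign of $x_1$. In that case $u-U$ is harmonic and homogeneous of noninteger degree, so it vanishes by (F4). ∎

Put $S_0=\{x_1=y=0\}$, $S_-=\{x_1\le0,\ y=0\}$ and $\psi=(\rho+x_1)^s$.

**Lemma 4.** Let $S\in\{\emptyset,S_-,S_0\}$. Let $v$ be continuous in $B_{1/2}$, harmonic off $S$ and zero on $S$, with $|v|\le1$. Then the following expansions hold in $B_{1/4}$, with uniformly bounded coefficients and constants:
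$$\begin{aligned}
S=\emptyset:&\quad v=A+O(|X|),\\
S=S_-:&\quad v=A\psi+O(|X|^{1+s}),\\
S=S_0:&\quad v=(A+p\cdot x')\rho^\beta+x_1(t+q\cdot x)-\tfrac{q_1}{1+a}y^2+O(|X|^{2+\beta}).
\end{aligned}$$

*Proof.* By truncation and Caccioppoli's inequality, $v$ has locally finite energy and vanishes on $S$ in the Sobolev sense. Expand it in eigenfunctions of the weighted sphere with Dirichlet condition on $S$. This writes $v$ as a sum of homogeneous finite-energy solutions of degrees $\mu\ge0$, orthogonal on spheres. After the terms of degree less than $\mu$ are removed, the remainder has $L^2$ average $O(r^\mu)$ on $B_r$. Its absolute value is subharmonic, so it is $O(|X|^\mu)$. It remains to list the homogeneous solutions of low degree.

Those independent of $x'$ solve a Sturm–Liouville problem on $(0,\pi)$, with weight $\sin^a$ and eigenvalue $\mu(\mu-\beta)$.

- For $S=\emptyset$ and $S=S_0$, both boundary conditions are of Neumann type. The eigenfunctions are Gegenbauer polynomials, with eigenvalues $k(k-\beta)$. The degrees are therefore $0,1,2,\dots$ for $\emptyset$, and $\beta,1,2,\dots$ for $S_0$. In the latter case constants are excluded, because $S_0$ has positive capacity for $s>1/2$. The first three solutions are then $\rho^\beta$, $x_1$ and $x_1^2-y^2/(1+a)$.
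- For $S=S_-$, the solutions $\psi$ and $(x_1-s\rho)\psi$ have no zero and one zero in $(0,\pi)$, respectively. They are therefore the first two, with degrees $s$ and $1+s$.

For a general homogeneous solution, difference quotients show that its $x'$-derivatives are finite-energy solutions of degree one less. Finite-energy solutions are locally bounded, so none has negative degree. Induction on the degree gives the stated lists. ∎

## 3. Improvement of flatness

For $\pi=(e,b,t,q)\in\mathbb S^{d-1}\times\mathbb R\times\mathbb R\times\mathbb R^d$, set $\xi=e\cdot x-b$, $\nu=|t|+|q|$, and
$$\Phi_\pi=U(\xi,y)+H,\qquad H=\xi(t+q\cdot x)-\frac{e\cdot q}{1+a}y^2.$$
The polynomial $H$ is harmonic. The rescaling $(\Phi_\pi)_{0,r}$ has parameters $(e,b/r,tr^{-\beta},qr^{1-\beta})$.

The map $\pi\mapsto\Phi_\pi\in C(\overline{B_1})$ is $C^1$. Its differential at $\pi_*=(e_1,0,0,0)$ is injective, and its image consists exactly of the expansions in Lemma 4 for $S_0$. In particular,
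$$\|\Phi_\pi-\Phi_{\tilde\pi}\|_{L^\infty(B_1)}\asymp|\pi-\tilde\pi|\quad\text{for $\pi,\tilde\pi$ near }\pi_*. \tag{2}$$

**Lemma 5.** Let $u$ be a solution with $|u-\Phi_\pi|\le\varepsilon$ in $B_1$. Then
$$|u-\Phi_\pi|\le C\varepsilon(|\xi|+|y|+\varepsilon)^\beta+C\varepsilon\nu+\nu^{1+1/\beta}\quad\text{in }B_{1/2}.$$
On $B'_{1/2}$, $u$ has the strict sign of $\xi$ wherever $|\xi|>C(\varepsilon+\nu^{1/\beta})$.

*Proof.* Put $\sigma=2\delta_0^{-\beta}\varepsilon$, $\kappa=\sigma\nu+\nu^{1+1/\beta}$, and
$$w=U(\xi+\sigma,y)+H+\kappa-u.$$
On $B_1'$ we have $|H|\le\nu|\xi|$. Also $\ell^{1+\beta}/(1+\beta)-\nu\ell\ge-\nu^{1+1/\beta}$ for $\ell\ge0$. Hence $U(\xi+\sigma,0)+H+\kappa\ge0$ at thin points where $\xi+\sigma\ge0$. If $w<0$ at such a point, then $u>0$ there.

It follows that $\Lambda\operatorname{sign}(\xi+\sigma)\le f$ a.e. where $w<0$, so $w$ is admissible. Moreover $w\ge-\varepsilon$, and $w\ge\varepsilon$ for $|y|\ge\delta_0$. Lemma 1 gives $w\ge0$ in $B_{1/2}$.

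Symmetrically, $u\ge U(\xi-\sigma,y)+H-\kappa$ in $B_{1/2}$. Both claims follow from these two bounds. ∎

**Lemma 6.** There are $\theta_1,\eta_1\in(0,1)$ with the following property. Let $u$ be a solution in $B_1$ with
$$u(0)=0,\qquad |u-\Phi_\pi|\le\varepsilon\le\eta_1,\qquad\nu^{1+1/\beta}\le\eta_1\varepsilon.$$
Then $|u-\Phi_{\tilde\pi}|\le\theta_1^\gamma\varepsilon$ in $B_{\theta_1}$ for some $\tilde\pi$ with $|\tilde\pi-\pi|\le C\varepsilon$.

*Proof.* Consider $u_k,\pi_k,\varepsilon_k$ satisfying the hypotheses with $\eta_1=1/k$, rotated so that $e=e_1$. Lemma 5 and $u_k(0)=0$ give $\pi_k\to\pi_*$.

Put $w_k=(u_k-\Phi_{\pi_k})/\varepsilon_k$. By Lemma 5, in $B_{1/2}$ we have $|w_k|\le C\rho^\beta+o(1)$, and $w_k$ is harmonic outside a shrinking neighborhood of $S_0$. A subsequence therefore converges locally uniformly to a function $w$ as in Lemma 4, with $S=S_0$.

The expansion of $w$ lies in the image of the differential of $\Phi$ at $\pi_*$. So there are $\tilde\pi_k$, with $|\tilde\pi_k-\pi_k|\le C\varepsilon_k$, such that $(\Phi_{\tilde\pi_k}-\Phi_{\pi_k})/\varepsilon_k$ converges uniformly to this expansion. Hence
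$$|u_k-\Phi_{\tilde\pi_k}|\le(C\theta_1^{2+\beta}+o(1))\varepsilon_k\quad\text{in }B_{\theta_1}.$$
Fix $\theta_1<1/4$ with $C\theta_1^{2+\beta}<\theta_1^\gamma$. The lemma follows by contradiction. ∎

## 4. Solutions close to $U$

In this section $u$ is a solution with
$$|u-U|\le\varepsilon\quad\text{in }B_8, \tag{3}$$
where $\varepsilon$ is sufficiently small.

By (F1), $|\nabla u-\nabla U|\le\delta^2$ in $B_6$, where $\delta=\delta(\varepsilon)\to0$. Apply Lemma 1, rescaled, to $\partial_1u+p\cdot\nabla_{x'}u$ for $|p|\le1/\delta$. This gives
$$|\nabla_{x'}u|\le\delta\,\partial_1u\quad\text{in }B_3. \tag{4}$$
By (4) and Lemma 5, the phases in $\{|x_1|<2,\ |x'|<2\}$ are $\{x_1>g^+\}$ and $\{x_1<g^-\}$. Here $g^-\le g^+$ are $\delta$-Lipschitz and $|g^\pm|\le C\varepsilon$.

**Proposition 7.** For each $z\in\Gamma^+\cap B_2$ there are $e_z,t_z,q_z$, with $|e_z-e_1|+|t_z|+|q_z|\le C\varepsilon$, such that
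$$|u(z+X)-\Phi^z(X)|\le C\varepsilon|X|^\gamma+Ch_z(|X|+h_z)^\beta\quad\text{in }B_1, \tag{5}$$
where $\Phi^z=\Phi_{(e_z,0,t_z,q_z)}$ and $h_z=|t_z|^{1/\beta}$.

*Proof.* Let $r_k=\theta_1^k$ and $\pi_0=(e_1,-z_1,0,0)$. We construct $\pi_k$ with $|u(z+\cdot)-\Phi_{\pi_k}|\le\varepsilon r_k^\gamma$ in $B_{r_k}$, such that the increments from $\pi_k$ to $\pi_{k+1}$ satisfy
$$r_k^\beta|\Delta b|+r_k|\Delta t|+r_k^{1+\beta}|\Delta e|+r_k^2|\Delta q|\le C\varepsilon r_k^\gamma. \tag{6}$$
Lemma 6, applied to $u_{z,r_k}$, performs the step provided that
$$(|t_k|+r_k|q_k|)^{1+1/\beta}\le\eta_1\varepsilon r_k^\gamma.$$
Since $\gamma>2$, (6) gives $|q_k|\le C\varepsilon$. Since $\gamma<1+1/\beta$, the step is therefore possible whenever $(2|t_k|)^{1+1/\beta}\le\eta_1\varepsilon r_k^\gamma$.

If this last inequality first fails at $k=n$, set $\pi=\pi_n$. If it never fails, set $n=\infty$ and $\pi=\lim\pi_k$. Write $\pi=(e,b,t,q)$ and $h=|t|^{1/\beta}$.

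Summing (6) gives $|\Phi_\pi-\Phi_{\pi_k}|\le C\varepsilon r_k^\gamma$ in $B_{r_k}$ for $k<n$. If $n$ is finite, then $\varepsilon r_n^\gamma\le Ch^{1+\beta}$. Hence
$$|u(z+X)-\Phi_\pi(X)|\le C\varepsilon|X|^\gamma+Ch^{1+\beta}.$$
At $X=0$ this gives $|b|^{1+\beta}\le C(|b|h^\beta+h^{1+\beta})$, so $|b|\le Ch$. Replacing $b$ by $0$ yields (5). ∎

We record two consequences. First, apply Lemma 5 to $u_{z,2r}$, using (5) and $1/\beta\ge1+\alpha$. For $h_z\le r\le1/2$ and $|x|<r$, we obtain
$$u(z+x,0)\text{ has the strict sign of }e_z\cdot x\quad\text{if }|e_z\cdot x|>C(h_z+r^{1+\alpha}). \tag{7}$$
Second, for each $K\ge1$,
$$\partial_1u(z,r/2)\asymp r^\beta\quad\text{for }h_z/K\le r\le1/2, \tag{8}$$
with constants depending also on $K$. Indeed, when $r/h_z$ is large, (5) shows that $u_{z,r}$ is close to $U$, and (F1) applies. Harnack's inequality covers the remaining radii.

**Lemma 8.** Let $z,\bar z\in\Gamma^+\cap B_2$ with $|z-\bar z|\le1/3$, and put $r=|z-\bar z|+|t_z|+|t_{\bar z}|$. Then
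$$|t_z-t_{\bar z}-q_{\bar z}\cdot(z-\bar z)|+r|q_z-q_{\bar z}|\le Cr^{\gamma-1},\qquad |t_z|\le C(|t_{\bar z}|+|z-\bar z|).$$

*Proof.* Since $h_z,h_{\bar z}\le r^{1/\beta}$ and $\gamma\le\beta+1/\beta$, (5) gives $|\Phi^z-\Phi^{\bar z}(\cdot+z-\bar z)|\le Cr^\gamma$ in $B_r$. The second function has parameters
$$\big(e_{\bar z},\ -e_{\bar z}\cdot(z-\bar z),\ t_{\bar z}+q_{\bar z}\cdot(z-\bar z),\ q_{\bar z}\big).$$
We have $|e_{\bar z}\cdot(z-\bar z)|\le(\delta+C\varepsilon)r$. So both sets of parameters are close to $\pi_*$ after rescaling by $r$, and (2) gives the first estimate. The second follows by absorption, because $\gamma-1>1$ and $|t_z|\le C\varepsilon$. ∎

The sign of $t_z$ determines whether the phases touch at $z$.

**Lemma 9.** Let $z\in\Gamma^+\cap B_1$ and $\ell=g^+(z')-g^-(z')$. Then $\ell\le Ch_z$. If $t_z<0$, then $\ell\ge ch_z$. If $t_z>0$, then $\partial_1u(z)\ge t_z/2$. In particular, $z$ is a branch point if and only if $t_z=0$.

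*Proof.* Evaluating (5) at $X=-\ell e_1$ gives
$$\ell^{1+\beta}\le C\big(h_z^\beta\ell+\varepsilon\ell^2+h_z(\ell+h_z)^\beta\big),$$
so $\ell\le Ch_z$.

Suppose that one of the next two claims fails. Then there is a sequence of solutions and points with $\varepsilon\to0$ and fixed $\sigma=\operatorname{sign}t_z$, along which $\ell/h_z\to0$ if $\sigma=-1$, and $\partial_1u(z)<t_z/2$ if $\sigma=1$. By (4), (5) and (F1), a subsequence of $u_{z,h_z}$ converges in $C^1_{\rm loc}$ to an entire solution $w(x_1,y)$ with
$$w(0)=0,\qquad\partial_1w\ge0,\qquad|w-U-\sigma x_1|\le C(1+\rho)^\beta. \tag{9}$$
If $Lw=LU$, then (F4) and (9) give $w=U+\sigma x_1$.

Suppose $\sigma=-1$. Both rescaled graphs converge to $\{x_1=0\}$, so $Lw=LU$. Then $w=U-x_1$, which contradicts $\partial_1w\ge0$.

Suppose $\sigma=1$. The zero set of $w(\cdot,0)$ is a compact interval $I\ni0$. If $I\neq\{0\}$, then $\partial_1w$ vanishes on $I$ and is harmonic elsewhere in the plane. By (9) and (F1), $\partial_1w/\rho^\beta\to1$ at infinity. Comparison with $(1+\kappa)\rho^\beta$ for all $\kappa>0$ gives $\partial_1w\le\rho^\beta$. Thus $w\le U$ on the positive $x_1$-axis, contrary to (9).

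So $I=\{0\}$ and $Lw=LU$. Then $w=U+x_1$, and $\partial_1u(z)/t_z\to1$. This is again a contradiction.

Finally, if $t_z=0$, then $\ell=0$, and $\nabla u(z)=0$ by (5). ∎

## 5. The sharp estimate

Write $\phi=\partial_1u$ and $m(r)=\phi(0,r/2)$.

**Lemma 10.** There are $\theta,\eta\in(0,1/8)$ with the following property. Let $u$ be a solution in $B_2$ with $\phi\ge0$ and $m(1)>0$. Assume that one of the following holds in $B_1$:

- **(I)** $|\phi/m(1)-1|\le\eta$.
- **(II)** $\{x_1\le-\eta,\ y=0\}\subset Z\subset\{x_1\le\eta\}$.
- **(III)** $|\phi-\rho^\beta|\le\eta$, $Z\subset\{|x_1|\le\eta\}$, and $\|\zeta-x_1\|_{L^2(B_1)}\le\eta$ for some $\zeta\in\mathcal V(u)$.

Let $E>0$. In cases (I) and (II), put $P=\zeta=0$. In case (III), let $P$ be a harmonic polynomial with $|P|\le\eta E$ on $Z\cap B_1$.

If $v\in\mathcal V(u)$ and $|v-P|\le Em(1)$ in $B_1$, then there are $A,N\in\mathbb R$, with $|N|\le CE$, such that
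$$|v-A\phi-N\zeta-P|\le\theta^\alpha Em(\theta)\quad\text{in }B_\theta.$$

*Proof.* We may take $E=1$. Consider a sequence of data, all in the same case, with $\eta\to0$. By Lemma 2(b), the functions $\phi/m(1)$ and $(v-P)/m(1)$ are bounded in $B_1$. Along a subsequence they converge to $\phi_\infty$ and $v_\infty$, in $L^2(B_1)$ and locally uniformly off the thin space.

We claim that there are bounded $A,N$, with $N=0$ in cases (I) and (II), such that for all $\theta<1/8$,
$$|v_\infty-A\phi_\infty-Nx_1|\le C\theta\,\phi_\infty(0,\theta/2)\quad\text{in }B_{2\theta}. \tag{10}$$

*Case (I).* Here $\phi_\infty=1$. The functions $2\phi\pm v$ are nonnegative, hence subharmonic. So $v_\infty$ is harmonic, and Lemma 4 gives (10).

*Case (II).* The functions $C\psi(x_1+\eta,y)\pm v/m(1)$ are admissible. Indeed, at a thin point where one of them is negative, we have $x_1>-\eta$ and $\pm v<0$. Lemma 1 gives $|v_\infty|\le C\psi$ in $B_{1/2}$, and likewise $\phi_\infty\le C\psi$. Thus Lemma 4 with $S=S_-$ applies to both limits.

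Since $\phi_\infty(0,1/2)=1$, Harnack's inequality and Lemma 1 give $\phi_\infty\ge c\psi$ in $B_{1/4}$. Hence $|v_\infty-A\phi_\infty|\le C|X|^{1+s}$ for some bounded $A$, and (10) follows.

*Case (III).* Here $\phi_\infty=2^\beta\rho^\beta$, and Lemma 2(b) gives $|v_\infty|\le C\rho^\beta$ in $B_{1/2}$. Lemma 4 with $S=S_0$ gives $|v_\infty-A\phi_\infty-Nx_1|\le C|X|^{1+\beta}$, which implies (10).

Now apply the local maximum estimate in $B_{2\theta}$ to the subharmonic function $(|v-A\phi-Nm(1)\zeta-P|-\kappa)^+$. Here $\kappa=\eta$ in case (III), and $\kappa=0$ otherwise. By (10) and the $L^2$ convergence,
$$|v-A\phi-Nm(1)\zeta-P|\le(C\theta+o(1))m(\theta)\quad\text{in }B_\theta.$$
Fix $\theta$ with $C\theta<\theta^\alpha$. The lemma follows by contradiction. ∎

**Lemma 11.** Suppose that $\Omega^+=\{x_1>g(x')\}$ in $B_r'$, with $g(0)=0$ and $|\nabla g|\le1$. Suppose that for each $j\ge2$ there are $A_j,N_j$, with $|N_j|r\le1/(2d)$, such that
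$$|\partial_ju-A_j\phi-N_jDu|\le\omega\phi$$
in a neighborhood of $\Gamma^+\cap B_r$. Then the essential oscillation $\mathcal O$ of $\nabla g$ on $\{|x'|<r/2\}$ is at most $C\omega$.

*Proof.* On the thin space, the vector fields $V_\pm=\omega e_1\pm(e_j-A_je_1-N_jx)$ satisfy $V_\pm\cdot\nabla u\ge-2|N_j||u|$ near $\Gamma^+\cap B_r$. Their forward flows therefore locally preserve $\Omega^+$ and its closure. Hence $V_\pm\cdot(1,-\nabla g)\ge0$ at points of differentiability, that is,
$$|\partial_jg+A_j+N_j(g-x'\cdot\nabla g)|\le\omega.$$
Since $|g-x'\cdot\nabla g|\le r\mathcal O/2$ a.e., we obtain $\mathcal O\le C\omega+\mathcal O/2$. ∎

**Proposition 12.** If (3) holds with $\varepsilon$ small, then $\|g^\pm\|_{C^{1,\alpha}(\{|x'|<1/2\})}\le C$.

*Proof.* By the symmetry $u\mapsto-u(-x_1,x',y)$, it suffices to treat $g^+$. By Campanato's criterion, it suffices to prove the following for $z\in\Gamma^+\cap B_1$ and $r\le1/2$:

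$(*)$ The set $\Gamma^+\cap B_r(z)$ lies within distance $Cr^{1+\alpha}$ of a hyperplane of $\mathbb R^d$ whose normal is close to $e_1$.

Translate and rotate so that $z=0$ and $e_z=e_1$. Then (4) persists with a slightly larger $\delta$, and (8) persists as well. Drop the index $z$ and write
$$\Phi=U+tx_1+Q,\qquad Q=x_1(q\cdot x)-\tfrac{q_1}{1+a}y^2,\qquad \tau=|t|=h^\beta.$$
We will fix a large $K\ge1/\theta$, and then take $\varepsilon$ small.

For $r\ge\tau/(8K)$ we have $h\le C(K)r^{1+\alpha}$, so $(*)$ follows from (7). It remains to treat smaller $r$. In particular we may assume $t\ne0$. Put
$$\zeta=-\frac{Du}{\beta t}\in\mathcal V(u).$$

**Step 1: choice of $K$.** First let $r\le h/K$. If $t>0$, Lemma 9 and (F1) give $\phi(0)\ge t/3$ and $|\phi-\phi(0)|\le CK^{-\beta}t$ in $B_r$. So $u_{0,r}$ satisfies (I) for large $K$. If $t<0$, Lemma 9 shows that $B_r'$ misses $\Omega^-$ for large $K$. So $u_{0,r}$ satisfies (II) once $\delta\le\eta$.

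Next let $Kh\le r\le\tau/K$, and put $w=(u_{0,r}-U)/(tr^{-\beta})$. By (5),
$$|w-x_1|\le C\big(r/\tau+(h/r)^{1-\beta}\big)\le CK^{\beta-1}\quad\text{in }B_3.$$
Since $\tau r^{-\beta}\le K^{-\beta}$, the first two conditions in (III) hold for $u_{0,r}$ when $K$ is large.

The function $|w|$ is subharmonic, so $w$ is bounded in $H^1(B_2)$. Hence $\zeta(rX)/r=-Dw/\beta$ is bounded in $L^2(B_2)$, and in $L^\infty(B_1)$ by Lemma 2(a). As $K\to\infty$ it tends to $-Dx_1/\beta=x_1$ locally uniformly off the thin space, by interior estimates. Thus (III) holds for large $K$, with the function $\zeta(r\,\cdot)/r$.

Fix such a $K$ with $K\ge 2d/\beta$. Constants may now depend on $K$.

**Step 2: the initial approximation.** Fix $j\ge2$ and put
$$v_0=\partial_ju-q_j\zeta,\qquad P=\frac{(1-\beta)q_j}{\beta t}\,Q.$$
Since $\partial_j\Phi=q_jx_1$ and $D\Phi=-\beta tx_1+(1-\beta)Q$, we have
$$v_0-P=\Big(\partial_j+\frac{q_j}{\beta t}D\Big)(u-\Phi). \tag{11}$$

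Let $h\le r\le4\tau$. We have $|Q|\le C\rho|X|$. So by (7), at all points of $B_r$ within distance $h$ of $Z\cap B_r$,
$$|P|\le C\,\frac{r(h+r^{1+\alpha})}{\tau}\le Cr^\alpha\big(\tau^{1/\beta-\alpha}+\tau\big)\le Cr^\alpha h^\beta. \tag{12}$$
The last inequality uses $\alpha\le1/\beta-1$.

Now put $w=(u-\Phi)_{0,\tau}$. In $B_4$ we have $|w|\le C\tau^\alpha$ by (5). By (7), $Lw$ has a bounded density supported in a thin strip of width $C\tau^\alpha$. Testing with $w$ times a squared cutoff gives $\|w\|_{H^1(B_3)}\le C\tau^\alpha$.

By (11), the $L^2$ average of $v_0-P$ on $B_{2\tau}$ is therefore at most $C\tau^{\alpha+\beta}$. Lemma 2(a), (12) and the local maximum estimate give
$$|v_0-P|\le C\tau^{\alpha+\beta}\quad\text{in }B_\tau. \tag{13}$$

**Step 3: scales between $h$ and $\tau$.** Let $R_k=\theta^k\tau/K$. For small $\varepsilon$ we have $R_0\ge Kh$. Let $n$ be the first index with $R_n<Kh$. We claim that for $k\le n$ there are functions $v_k=\partial_ju-A_k\phi-N_k\zeta$ with
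$$|v_k-P|\le C_0R_k^\alpha m(R_k)\quad\text{in }B_{R_k}. \tag{14}$$

For $k=0$ this follows from (8) and (13), if $C_0$ is large. For the inductive step, apply case (III) of Lemma 10 to $u_{0,R_k}$, $R_k^{-\beta}v_k(R_k\cdot)$ and $R_k^{-\beta}P(R_k\cdot)$, with $E=C_0R_k^\alpha$. The hypothesis on $P$ holds by (12), again if $C_0$ is large. This proves (14), with $|N_{k+1}-N_k|\le CR_k^{\alpha+\beta-1}$. Since $\alpha+\beta>1$, for small $\varepsilon$ we get
$$|N_k|\le|q_j|+C\tau^{\alpha+\beta-1}\le1. \tag{15}$$

Let $k<n$ and $\bar z\in\Gamma^+\cap B_{R_k/4}$. Then $B_h(\bar z)\subset B_{R_k/2}$. By (12), (14) and Lemma 2(b),
$$|v_k|\le CR_k^\alpha(\phi+h^\beta)\quad\text{in }B_h(\bar z).$$
Lemma 8 gives $h_{\bar z}\le Ch$. Hence $\phi(\bar z,h/2)\asymp h^\beta$ by (8), and $\phi\le Ch^\beta$ in $B_h(\bar z)$ by Lemma 2(b). Applying Lemma 2(b) in $B_h(\bar z)$, now with $P=0$, we obtain
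$$|v_k|\le CR_k^\alpha\phi\quad\text{in }B_{h/2}(\bar z). \tag{16}$$

**Step 4: scales below $h$.** Since $h\le R_n<Kh$, estimates (8), (12) and (14) give $|v_n|\le Ch^{\alpha+\beta}\le Ch^\alpha m(h/K)$ in $B_h$. Iterate case (I) or (II) of Lemma 10, starting from the radius $h/K$, and then apply Lemma 2(b). For each $r=\theta^ih/K$ we obtain $A$ with
$$|v_n-A\phi|\le Cr^\alpha\phi\quad\text{in }B_{r/2}. \tag{17}$$

**Step 5: conclusion.** Consecutive radii in Steps 3 and 4 have bounded ratios. So (15)–(17) give, for each $r\le\tau/(4K)$ and $j\ge2$, numbers $A$ and $N$ with $|N|\le1$ such that
$$|\partial_ju-A\phi-N\zeta|\le Cr^\alpha\phi\quad\text{near }\Gamma^+\cap B_r.$$
The coefficient of $Du$ has size at most $1/(\beta\tau)\le1/(2dr)$. Lemma 11 now gives $(*)$ for the remaining radii. ∎

## 6. Proofs of the theorems

Under assumption (3), put $G(x')=(g^+(x'),x')$ and $T(x')=t_{G(x')}$ for $|x'|<1/8$. By Lemma 9,
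$$\{T<0\}=\{g^+>g^-\},\qquad\{T>0\}=\{\nabla u(G)\ne0\}. \tag{18}$$
Both sets are open, and $\Sigma'=\{T=0\}$ is the projection of the set of branch points.

**Proof of Theorem 1.** First assume (3). Proposition 12 gives the regularity. If $g^+(z')=g^-(z')$ and $g^+(x')>g^-(x')$, then by (18) the segment from $z'$ to $x'$ meets $\Sigma'$. Lemma 8 gives $|T(x')|\le C|x'-z'|$, and Lemma 9 gives the separation estimate.

For the general case, suppose that $u_k$ violates the theorem with $r_0=1/k$ and $C=k$. A subsequence converges in $C^1_{\rm loc}$ to a solution $u$ with $u(0)=0$. By (F2), $\sup_{B_r}(\pm u)\ge cr^{1+\beta}$ for both signs and all small $r$.

Suppose $\nabla u(0)=0$. A blow-up of $u$ at $0$ is homogeneous by (F3), and it takes both signs. By Lemma 3 it is a rotation of $U$. So for some fixed $r>0$ and all large $k$, a rotation of $(u_k)_{0,r}$ satisfies (3). The conclusion then holds in a fixed ball with a fixed constant, a contradiction.

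Suppose $\nabla u(0)\ne0$, and rotate so that it is a positive multiple of $e_1$. In a fixed ball, for large $k$, the zero set of $u_k(\cdot,0)$ is a single $C^1$ graph with small slope. Condition (I) holds at all its points and at all radii below a fixed one. Iterating Lemma 10 from $v=\partial_ju_k$, and applying Lemmas 2(b) and 11, gives a uniform $C^{1,\alpha}$ bound. This is again a contradiction. ∎

**Proof of Theorem 2.** By (F2), (F3) and Lemma 3, after a translation, rotation and rescaling we may assume that $z=0$ and (3) holds. Then $t_0=0$, and (5) is the claimed expansion.

For $z'\in\Sigma'$, define $p(z')\in\mathbb R^{d-1}$ by $p_j(z')=q_{G(z')}\cdot\partial_jG(z')$. By Lemma 8 and Proposition 12, $p$ is $C^{0,\gamma-2}$ on $\Sigma'$, and
$$|T(x')-p(z')\cdot(x'-z')|\le C|x'-z'|^{\gamma-1}. \tag{19}$$
By (7), $e$ is normal to $\Gamma^+$ at $0$. So $q\notin\mathbb Re$ means that $p(0)\neq0$.

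Whitney's extension theorem gives $F\in C^{1,\gamma-2}$ with $F=0$ and $\nabla F=p$ on $\Sigma'$ near $0$. Consider segments parallel to $p(0)$, of a fixed small length, centered sufficiently near $0$. By (19), $T$ has opposite signs at their endpoints. By (18), each of them meets $\Sigma'$. Each meets $\{F=0\}$ at most once. Hence $\Sigma'=\{F=0\}$ near $0$.

Taking $z'$ to be a point of $\Sigma'$ nearest to $x'$ in (19) gives
$$T=F+O\big(\operatorname{dist}(\cdot,\Sigma')^{\gamma-1}\big).$$
Thus near $0$ the function $T$ has the sign of $F$, and $|T|\asymp\operatorname{dist}(\cdot,\Sigma')$. Lemma 9 completes the proof. ∎

**Proof of Theorem 3.** For small $\mu>0$, let $u$ be the minimizer in $B_8$ with boundary values $\Psi=U+\mu x_1x_2$. Put $\kappa=(8\mu)^{1+1/\beta}$. As in the proof of Lemma 5, the functions $\kappa\pm(\Psi-u)$ are superharmonic where they are negative. The maximum principle gives $|u-\Psi|\le\kappa$, so (3) holds with $\varepsilon=C\mu$. By uniqueness $u$ is odd in $x_1$, and therefore $g^-=-g^+$.

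For $z\in\Gamma^+\cap B_1$ we have $\Psi(z+\cdot)=\Phi_{(e_1,-z_1,\mu z_2,\mu e_2)}$ and $h_z\le C\mu^{1/\beta}=o(\mu)$. Fix $r\in(0,1)$. Comparing with (5) in $B_r$ and using (2), we obtain
$$r|t_z-\mu z_2|+r^2|q_z-\mu e_2|\le C\mu r^\gamma+o(\mu)\quad\text{as }\mu\to0.$$
Since $\gamma>2$ and $r$ is arbitrary, $t_z=\mu z_2+o(\mu)$ and $q_z=\mu e_2+o(\mu)$, uniformly in $z$.

So for small $\mu$ the function $T$ takes both signs. By (18) there is a branch point, and at that point $q\notin\mathbb Re$. By Theorem 2, along a line transversal to $\Sigma'$, the function $g^+=-g^-$ vanishes on one side and is comparable to $\operatorname{dist}(\cdot,\Sigma')^{1/\beta}$ on the other. By Taylor's theorem it is not $C^{k,\sigma}$ for any $k+\sigma>1/\beta$. ∎
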